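\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\hL}{\widehat{\mathrm{L}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
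\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Causal loops, cones and the construction of optimal vacuum representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolli, Ruzzi and Vasselli associated with the Minkowski spacetime a net of group $\rC^*$-algebras, \emph{the net of causal loops}, and proved that it has a non-trivial Poincar\'e covariant representation satisfying the spectrum condition. We study how faithful such a representation can be. It is never faithful: the common kernel of the continuously covariant representations meets every local algebra. We compute this kernel. It is generated by a normal subgroup $N$ of the group of causal loops, the kernel of an explicit morphism into a graph product of cyclic groups. The spectrum condition imposes no further relation on the group or on its $\ell^1$-algebra: finitely many massive free fields yield an irreducible vacuum representation weakly containing the regular representation of the quotient by $N$. At the $\rC^*$-level, we construct one irreducible vacuum representation, on a separable Hilbert space, which weakly contains all vacuum representations. Both representations are obtained from causal and covariant connections.
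\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory a model is a causal and covariant net of operator algebras \cite{Haa}. Such nets can be defined by generators and relations, with no reference to a dynamics. Continuity of the symmetry and positivity of the energy, however, are properties of representations. One then has to ask how much of the abstract net survives in the representations having these properties.

The classical instance is the Borchers algebra of test functions. Yngvason proved that its quotient by the locality ideal has a faithful representation \cite{Yng}, and Alc\'antara-Bode and Yngvason obtained a faithful Poincar\'e covariant one by bounded operators \cite{AY}. These statements do not include the spectrum condition.

Motivated by gauge theories, Ciolli, Ruzzi and Vasselli introduced the \emph{net of causal loops} \cite{CRV}. In the Minkowski spacetime its global algebra $\cA(K)$ is the full $\rC^*$-algebra of a group $\hL$, generated by the closed paths of the poset $K$ of double cones, in which causally disjoint loops commute. Their main result on representations \cite[Theorems 4.14 and 4.15]{CRV} provides a non-flat, causal and continuously covariant connection of $K$, hence a non-trivial representation of the net, satisfying the spectrum condition. This connection takes values in the Weyl operators of a free field. So all commutators are mapped to scalars, although $\hL$ contains free groups of infinite rank. A variant of the net was later represented by means of the electromagnetic field \cite{CRV2}, and a related universal algebra was studied in \cite{BCRV}. We know of no earlier result on the faithfulness of continuously covariant representations of the net of causal loops.\smallskip

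The present paper replaces non-triviality by optimal faithfulness. Let $\cJ_c$, $\cJ_+$ and $\cJ_0$ be the common kernels in $\cA(K)$ of the continuously covariant, the positive energy and the vacuum representations, respectively.

In Section \ref{A} we define a morphism $\kappa$ from $\hL$ into a graph product of cyclic groups, the \emph{cone group}. Its kernel $N$ is therefore described by a normal form. In Section \ref{B} we prove that \emph{$\cJ_c$ is exactly the ideal generated by $N$, and that it meets every local algebra non-trivially} (Theorem \ref{thmA}). So the net has no faithful continuously covariant representation. The reason is that continuity forces loops lying in opposite wedges to commute, even when no pair of causally disjoint double cones contains them.

Section \ref{C} deals with the spectrum condition. Let $\lambda$ be the regular representation of $\hL/N$. We prove that
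\begin{equation}\label{chain}
0\ \ne\ \cJ_c\ \subseteq\ \cJ_+\ \subseteq\ \cJ_0\ \subsetneq\ \ker\lambda \ ,
\end{equation}
so that \emph{these four ideals have the same intersection with $\ell^1(\hL)$}. A connection whose holonomy weakly contains $\lambda$ exists on the Fock space of eleven free scalar fields of any mass $m>0$. Furthermore, \emph{each of $\cJ_+$ and $\cJ_0$ is the kernel of the holonomy of a single positive energy connection on a separable Hilbert space, and $\cJ_0$ is the kernel of a single irreducible vacuum representation} (Theorem \ref{thmB} and Corollary \ref{cor}). By definition, no representation in these classes has a smaller kernel.

The proof has three steps. We first represent finitely many generators of the cone group by local operators, ignoring covariance. We then restore covariance by letting each base point read a Poincar\'e transformation from auxiliary free fields localized in it. Finally we turn the resulting connection system into a connection.

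Several ideas are borrowed. Joining a loop to its base point is the idea behind the path-frames of \cite{BR,CRV} and the cone construction of \cite{CRV2}. The first step uses the embedding of graph products into Coxeter groups \cite{HW,DJ}. The second is a form of relativization with respect to a quantum reference frame \cite{LMB}; see \cite{FG,FJLRW,FL} for this notion in field theory, and \cite{GHK} for scalar fields used as coordinates. The third rests on Fell's absorption principle.

\section{Loops, cones and the cone group}\label{A}

In this section we recall the net of causal loops and collect the geometric facts that we need. We then introduce the group through which all continuously covariant representations will factor.

\subsection{The net of causal loops}

The metric of $\bR^4$ has signature $(+,-,-,-)$, the standard basis is $e_0,\ldots,e_3$, the open forward cone is $V_+$, and $\sP$ is the proper orthochronous Poincar\'e group. For subsets of $\bR^4$, $C\perp C'$ means that $(z-z')^2<0$ for all $z\in C$, $z'\in C'$, and $C\Subset C'$ means that the closure $cl(C)$ is a compact subset of $C'$. Let $o_r:=\{|z^0|+|\mathbf z|<r\}$, whose stabilizer in $\sP$ is $SO(3)$. The set of double cones is $K:=\{s(o_r)\,|\,s\in\sP,\ r>0\}$. We topologize it by the positions of the two tips.

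Following \cite{CRV}, $\rT_1$ is the set of triples $b=(|b|;\partial_0b,\partial_1b)$ of double cones with $\partial_0b,\partial_1b\subsetneq|b|$. The opposite $\ov b$ is obtained by exchanging $\partial_0b$ and $\partial_1b$. The group $\rF$ has generators $\rT_1$ and relations $\ov b=b^{-1}$. It is a free product of copies of $\bZ$ and, for $b=\ov b$, of $\bZ_2$. So each element is represented by a unique \emph{reduced} word, one with no subword $b\,\ov b$.

A word $p=b_n\cdots b_1$ with $\partial_1b_{i+1}=\partial_0b_i$ is a \emph{path} from $\partial_1b_1$ to $\partial_0b_n$, and a \emph{loop over $a$} if both ends equal $a$. We write $\ov p$ for its inverse, and $|p|$ for the union of the sets $|b|$ over the letters of its reduced word. The loops over $a$ form a group $\rL_a$, and $\rL\subseteq\rF$ is the group generated by all the $\rL_a$. No cancellation occurs between reduced loops over different base points, so
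\begin{equation}\label{freeprod}
\rL \ \mbox{ is the free product of the groups } \ \rL_a\ ,\ a\in K\ .
\end{equation}
Two loops $p,q$ are \emph{causally disjoint} if $|p|\subseteq o$ and $|q|\subseteq o'$ for some double cones $o\perp o'$. The group $\hL$ is the quotient of $\rL$ by the normal subgroup generated by the commutators of such pairs. The \emph{net of causal loops} consists of the subalgebras $\cA_o$ of $\cA(K):=\rC^*\hL$ generated by the loops with $|p|\subseteq o$. Poincar\'e transformations and dilations act on all these objects.

As $K$ is directed, representations of the net in the sense of \cite[Section 4.1]{CRV}, representations of $\cA(K)$ and unitary representations of $\hL$ are the same thing. We say that $\pi$ \emph{weakly contains} $\pi'$ if $\ker\pi\subseteq\ker\pi'$ in $\cA(K)$, that is, if $\|\pi'(A)\|\leq\|\pi(A)\|$ for all $A$ in the group ring $\bC\hL$.

\begin{definition}
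A representation $\pi$ is \textbf{continuously covariant} if there is a strongly continuous unitary representation $\Gamma$ of $\sP$ with $\Gamma_s\pi(\gamma)\Gamma_s^*=\pi(s\gamma)$ for all $s\in\sP$, $\gamma\in\hL$. It has \textbf{positive energy} if, in addition, the spectrum of the translations lies in $cl(V_+)$. It is a \textbf{vacuum representation} if, moreover, the translation invariant vectors are the multiples of one $\Gamma$-invariant unit vector $\Omega$, which is cyclic for $\pi$. The intersections of the kernels of the representations in these three classes are denoted by $\cJ_c\subseteq\cJ_+\subseteq\cJ_0$.
\end{definition}

A \emph{causal and continuously covariant connection} \cite[Definition 4.2]{CRV} is a pair $(u,\Gamma)$ of unitary representations of $\rF$ and $\sP$, the latter strongly continuous, such that $\Gamma_su(b)\Gamma_s^*=u(sb)$ and $u(p)$ commutes with $u(q)$ for causally disjoint loops $p,q$. The restriction of $u$ to $\rL$ defines a continuously covariant representation of the net, which we call the \emph{holonomy} of $u$.

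\subsection{Some geometry of double cones}

Let $\cW:=\{z^1>|z^0|\}$. Then $\cW\perp-\cW$, and the double cones $o_r+re_1$ increase to $\cW$ as $r\to\infty$. The first assertion below is a known separation property, cf.\ \cite{TW}.

\begin{lemma}\label{geom}
The following assertions hold.
\begin{itemize}
\item[(i)] If $C\perp C'$ are non-empty, compact and convex, then $C\subseteq o$ and $C'\subseteq o'$ for some double cones $o\perp o'$.
\item[(ii)] The closures of two double cones $o\perp o'$ have at most one common point.
\item[(iii)] If $O\subseteq\bR^4$ is open and connected, any two double cones $c,c'\Subset O$ are joined by a path $\tau$ with $|\tau|\Subset O$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The compact convex set $D:=C-C'$ is disjoint from $\pm cl(V_+)$. By separation there are $k,k'\in cl(V_+)$ with $k\cdot z<0<k'\cdot z$ on $D$, and by compactness we may take $k,k'\in V_+$. They are not proportional. So there are $\alpha,\alpha'>0$ such that $l:=k-\alpha k'$ and $l':=k'-\alpha'k$ are non-zero future null vectors, and $l\cdot z<0<l'\cdot z$ on $D$. After a Lorentz transformation and a rescaling, $l\cdot z=z^0-z^1$ and $l'\cdot z=z^0+z^1$. After a translation, $C\subseteq\cW$ and $C'\subseteq-\cW$. Now take $o_r\pm re_1$ with $r$ large.

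$(ii)$ We may assume $o=o_r$. A point $z\in cl(o)\cap cl(o')$ is not timelike to any point of $o$. If $|\mathbf z|<r$, then $(t,\mathbf z)\in o$ for all small $t$, which is impossible. So the convex set $cl(o)\cap cl(o')$ lies in the sphere $\{z^0=0,\ |\mathbf z|=r\}$.

$(iii)$ By connectedness it is enough to consider the case $c\cap c'\neq\emptyset$. Choose double cones $d\Subset c\cap c'$, $c\Subset o\Subset O$ and $c'\Subset o'\Subset O$, and take $\tau:=(o';c',d)\,(o;d,c)$.
\end{proof}

\subsection{The cone group}

Let $X:=K\times\rT_1$. As a subspace of $K^4$ it is metrizable and second countable, and $\sP$ acts continuously on it. We think of $x=(a,b)\in X$ as the cone with vertex $a$ over $b$, and set
\[
\ov x:=(a,\ov b)\ ,\qquad S_x:=\conv(a\cup|b|)\ .
\]
The set $S_x=S_{\ov x}$ is open, bounded and convex.

\begin{definition}
The \textbf{cone group} $\rR$ has generators $[x]$, $x\in X$, and relations
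\[
[\ov x]=[x]^{-1}\ ,\qquad [x][y]=[y][x]\ \mbox{ if }\ S_x\perp S_y\ .
\]
\end{definition}

This is the graph product of the cyclic groups attached to the sets $\{x,\ov x\}$. We recall the normal form theorem \cite{Gre,HW}: in a graph product, a non-empty product of non-trivial elements of vertex groups is non-trivial, provided no two factors from the same vertex group can be made adjacent by the commutation relations. In particular, injective morphisms of the vertex groups induce an injective morphism of graph products over the same graph.

By (\ref{freeprod}) the formula
\begin{equation}\label{kappa}
\kappa(p):=[a,b_n]\cdots[a,b_1]\ ,\qquad p=b_n\cdots b_1\in\rL_a\ ,
\end{equation}
defines a morphism on $\rL$. If $p$ is reduced and $|p|\subseteq o\in K$, then every $S_{(a,b_i)}$ lies in $o$, by convexity. So causally disjoint loops have commuting images. We obtain a $\sP$-equivariant morphism and its kernel,
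\[
\kappa:\hL\to\rR\ ,\qquad N:=\ker\kappa\ .
\]
For $a\in K$, no commutation relation involves two generators with vertex $a$. Hence there is a morphism
\begin{equation}\label{eps}
\varepsilon_a:\rR\to\rF\ ,\qquad \varepsilon_a[a,b]=b\ ,\qquad \varepsilon_a[a',b]=1\ \mbox{ for }a'\neq a\ .
\end{equation}
It shows that $\kappa$ is injective on each $\rL_a$. It is not injective on $\hL$, not even locally.

\begin{proposition}\label{Nnontriv}
Every double cone contains two loops whose commutator is a non-trivial element of $N$.
\end{proposition}
\begin{proof}
Dilations and translations preserve $N$, so one pair of loops is enough. Let $a:=o_1+e_1$. Choose $b\in\rT_1$ with $|b|=a+e_2$ and with distinct faces $\Subset|b|$. Choose a double cone $c\Subset a$ and set $b_1:=(o_2+2e_1;c,a)$. By Lemma \ref{geom}$(iii)$ there are paths $\tau$ from $c$ to $\partial_1b$ and $\tau'$ from $\partial_0b$ to $c$, with $|\tau|,|\tau'|\Subset\cW$. Then
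\[
p:=\ov{b_1}\,\tau'\,b\,\tau\,b_1\in\rL_a
\]
lies in $\cW$. Since $cl(|b|)\not\subseteq\cW$, exactly one letter of $p$ belongs to $\{b,\ov b\}$. Let $a',b',p'$ be the images of $a,b,p$ under $z^1\mapsto-z^1$. As $\cW$ and $-\cW$ are convex and causally disjoint, $\kappa(p)$ commutes with $\kappa(p')$.

Let $\epsilon,\epsilon'$ be the generators of $\bZ_2*\bZ_2$. Using (\ref{freeprod}), define $\varphi:\rL\to\bZ_2*\bZ_2$ as follows. A loop over $a$ is mapped to $\epsilon^k$, where $k$ is the number of its letters in $\{b,\ov b\}$. Loops over $a'$ are treated likewise, with $b'$ and $\epsilon'$. All other loops are mapped to $1$. If the images of two loops $q,q'$ do not commute, then, up to exchanging them, $|q|\supseteq a\cup|b|$ and $|q'|\supseteq a'\cup|b'|$. The closures of both sets contain $0$ and $e_2$, so $q,q'$ are not causally disjoint by Lemma \ref{geom}$(ii)$. Hence $\varphi$ factors through $\hL$. Since $\varphi(p)=\epsilon$ and $\varphi(p')=\epsilon'$, the loops $p,p'$ do not commute in $\hL$.
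\end{proof}

The advantage of $\rR$ over $\hL$ is that non-commutation of generators is an open condition. We shall use this in the following form.

\begin{lemma}\label{step}
Let $Z\subseteq X$ be finite and stable under $x\mapsto\ov x$, and let $C_x\subseteq S_x$ be compact for $x\in Z$. There are disjoint open neighbourhoods $O_x=O_a\times O_b$ of the points $x=(a,b)\in Z$ such that $C_x\subseteq S_y$ for all $y\in O_x$, and such that
\[
\theta[y]:=[x]\ \mbox{ if }y\in O_x\ ,\qquad \theta[y]:=1\ \mbox{ if }y\notin\textstyle\bigcup_{x\in Z}O_x\ ,
\]
defines an endomorphism of $\rR$.
\end{lemma}
\begin{proof}
Adding finitely many points to the sets $C_x$, we may assume that $C_x\perp C_{x'}$ only if $S_x\perp S_{x'}$. Each $C_x$ is covered by finitely many simplices with vertices in $S_x$. So it lies in the convex hull of a finite subset of $a\cup|b|$. A point of a double cone belongs to all nearby double cones, hence $C_x\subseteq S_y$ for $y$ near $x$.

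Now choose sufficiently small disjoint neighbourhoods $O_a$ of the first components, and $O_b$ of the second components, such that $b\mapsto\ov b$ maps $O_b$ onto $O_{\ov b}$. Then $\theta[\ov y]=\theta[y]^{-1}$. If $y\in O_x$, $y'\in O_{x'}$ and $S_y\perp S_{y'}$, then $C_x\perp C_{x'}$, so $[x]$ and $[x']$ commute.
\end{proof}

\section{Continuously covariant representations}\label{B}

We now compute $\cJ_c$. The main point is that every continuously covariant representation is a strong limit of representations which factor through $\kappa$.

\subsection{From cones back to loops}

For $0<t<1$ let $D_t$ be the dilation $z\mapsto tz$, and for a representation $\pi$ set $\pi^t:=\pi\circ D_t^{-1}$. If $\pi$ is a positive energy or a vacuum representation, then so is $\pi^t$, with respect to $s\mapsto\Gamma_{D_t^{-1}sD_t}$.

\begin{proposition}\label{lasso}
For $0<t<1$ there is a morphism $\mu_t:\rR\to\hL$ with the following properties.
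\begin{itemize}
\item[(i)] $\mu_t[x]$ is the class of a loop $\ell_x$ with $|\ell_x|\Subset S_x$.
\item[(ii)] If $\pi$ is covariant under a strongly continuous unitary representation of the translations, then
\begin{equation}\label{upper}
\|\pi(A)\|\leq\sup_{0<t<1}\|\pi^t\mu_t\kappa(A)\|\ ,\qquad A\in\bC\hL\ .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Let $z_a$ be the centre of $a\in K$ and $\delta_a(z):=z_a+t(z-z_a)$. For $c\in K$, the point $z_a$ lies in the open convex set $\conv(a\cup c)$. Hence $\delta_a(a),\delta_a(c)\Subset\conv(a\cup c)$. By Lemma \ref{geom}$(iii)$ we can choose paths $\tau_{a,c}$ from $\delta_a(a)$ to $\delta_a(c)$ with $|\tau_{a,c}|\Subset\conv(a\cup c)$ and $\tau_{a,a}=1$. For $x=(a,b)$ define
\[
\ell_x:=\ov{\tau_{a,\partial_0b}}\ \delta_a(b)\ \tau_{a,\partial_1b}\ .
\]
This is a loop with $|\ell_x|\Subset S_x$ and $\ell_{\ov x}=\ell_x^{-1}$. If $S_x\perp S_y$, then $\ell_x$ and $\ell_y$ commute in $\hL$, by Lemma \ref{geom}$(i)$ applied to the convex hulls of $cl(|\ell_x|)$ and $cl(|\ell_y|)$. So $\mu_t$ is well defined and satisfies $(i)$.

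For $p\in\rL_a$ the paths $\tau_{a,c}$ cancel in $\mu_t\kappa(p)$, which therefore equals $\delta_a(p)$. Now $D_t^{-1}\delta_a$ is the translation by $(t^{-1}-1)z_a$. By covariance, $\pi^t\mu_t\kappa(p)\to\pi(p)$ strongly as $t\to1$. Strong convergence of unitaries passes to products and to linear combinations, and (\ref{upper}) follows.
\end{proof}

\subsection{The common kernel}

\begin{theorem}\label{thmA}
The following assertions hold.
\begin{itemize}
\item[(i)] $\cJ_c$ is the closed ideal generated by $\{\gamma-1\,|\,\gamma\in N\}$, so that $\cA(K)/\cJ_c\cong\rC^*(\hL/N)$.
\item[(ii)] $\cJ_c\cap\cA_o\neq0$ for every $o\in K$. No representation which is covariant under a strongly continuous representation of the translations is faithful on any $\cA_o$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\kappa_*:\cA(K)\to\rC^*\rR$ be induced by $\kappa$. An inclusion of discrete groups induces an inclusion of full $\rC^*$-algebras. So $\ker\kappa_*$ is the kernel of $\cA(K)\to\rC^*(\hL/N)$, which is the ideal in $(i)$. By (\ref{upper}), every representation as in $(ii)$ satisfies $\|\pi(A)\|\leq\|\kappa_*(A)\|$. This gives $\ker\kappa_*\subseteq\cJ_c$ and, with Proposition \ref{Nnontriv}, assertion $(ii)$.

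Conversely, let $A\in\bC\hL$, and let $v$ be a faithful representation of $\rC^*\rR$ on $\cH$. Apply Lemma \ref{step} to a set $Z$ containing the generators which occur in $\kappa(A)$. On $L^2(\sP;\cH)$ define
\[
(\pi(\gamma)\xi)(g):=v\big(\theta\kappa(g^{-1}\gamma)\big)\,\xi(g)\ ,\qquad(\Gamma_s\xi)(g):=\xi(s^{-1}g)\ .
\]
For each $\gamma$, the map $g\mapsto\theta\kappa(g^{-1}\gamma)$ is Borel and has finitely many values. So $\pi$ is a continuously covariant representation. For $g$ near the identity we have $\theta\kappa(g^{-1}A)=\kappa(A)$, hence $\|\pi(A)\|\geq\|\kappa_*(A)\|$. Thus $\|\kappa_*(A)\|$ is the supremum of $\|\pi(A)\|$ over the continuously covariant representations. This extends by continuity to all $A\in\cA(K)$, and $\cJ_c=\ker\kappa_*$.
\end{proof}

\section{Representations satisfying the spectrum condition}\label{C}

The representations used in the last proof take the variable $g\in\sP$ from the regular representation of $\sP$, which violates the spectrum condition. In this section that variable is replaced by local observables of free fields, and $v$ by a representation of $\rR$ in a net of von Neumann algebras.

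\subsection{Preliminaries}

A \emph{positive energy net} $(\cM,U)$ assigns a von Neumann algebra $\cM(C)$ on a Hilbert space $\cH$ to each non-empty, bounded, open and convex set $C\subseteq\bR^4$. The assignment preserves inclusions, algebras of causally disjoint sets commute, and $U_s\cM(C)U_s^*=\cM(sC)$ for a strongly continuous unitary representation $U$ of $\sP$ satisfying the spectrum condition. It is a \emph{vacuum net} if the translation invariant vectors are the multiples of one $U$-invariant unit vector $\Omega$, which is cyclic for the algebra $\bigcup_C\cM(C)$ of local operators. By Lemma \ref{geom}$(i)$, a positive energy (vacuum) representation $\pi$ defines a positive energy (vacuum) net
\begin{equation}\label{Mpi}
\cM_\pi(C):=\{\pi(p)\,|\,p\mbox{ a loop},\ |p|\Subset C\}''\ .
\end{equation}
We recall two standard facts, with their proofs.

\begin{lemma}\label{RS}
In a vacuum net, $\Omega$ is separating for each $\cM(C)$, and the local operators act irreducibly. In particular, vacuum representations are irreducible.
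\end{lemma}
\begin{proof}
Let $T,T'$ be local and $T\Omega=0$. Then $TU_zT'\Omega=0$ for $z$ in an open set of translations, hence for all $z$ by the spectrum condition. So $T=0$. Next let $T=T^*$ commute with all local operators. The function $z\mapsto(T\Omega,U_zT'\Omega)=(U_zT'^*\Omega,T\Omega)$ is the Fourier transform of a measure supported in $cl(V_+)\cap-cl(V_+)=\{0\}$. So $T\Omega$ is translation invariant, and $T$ is a scalar.
\end{proof}

A countable tensor product of vacuum nets, taken along the vacua, is a vacuum net. Indeed, its energy is the sum of the non-negative energies of the factors, so the vacuum remains unique.

Fix $m>0$. We denote by $(\cF,U^m)$ the vacuum net of the free Hermitian scalar field $\phi$ of mass $m$, on the Fock space $\cH_m$ \cite{RS}. The algebra $\cF(C)$ is generated by the Weyl operators $W(f)=e^{i\phi(f)}$, where $f$ runs through the space $\cD(C)$ of real test functions with compact support in $C$. We write
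\[
[\phi(f),\phi(f')]=i\sigma(f,f')\ ,\qquad\sigma(f,f')=\iint f(z)\Delta(z-z')f'(z')\,dz\,dz'\ .
\]
We shall use the following properties.
\begin{itemize}
\item[\textbf{F1.}] $\Delta$ is odd in time. In each of $\pm V_+$ it is a non-zero multiple of $E(\sqrt{z^2})$, where $E(\tau)=J_1(m\tau)/\tau$ is a multiple of $\int_{-m}^m\sqrt{m^2-\omega^2}\,e^{i\omega\tau}d\omega$.
\item[\textbf{F2.}] The Weyl operators of a non-zero, finite dimensional space on which $\sigma$ is non-degenerate generate a type $\mathrm I_\infty$ factor, and $\sigma$-orthogonal sums give tensor products (Stone--von Neumann theorem).
\item[\textbf{F3.}] For any real smooth solution $\Phi$ of the Klein--Gordon equation and any bounded open set $O$, there is a Weyl operator $W$ with $W^*\phi(f)W=\phi(f)+\int\Phi f$ for all $f\in\cD(O)$.
\end{itemize}
For \textbf{F3}, one cuts off the Cauchy data of $\Phi$ far from $O$, and uses that a solution with compactly supported data is the convolution of $\Delta$ with a test function \cite{Dim}.

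\begin{definition}
A \textbf{local representation} of $\rR$ in a positive energy net $\cM$ is a family of unitaries $v(x)\in\cM(S_x)$, $x\in X$, with $v(\ov x)=v(x)^*$. It is \textbf{strict} if each $v(x)$ belongs to $\cM(C)$ for some $C\Subset S_x$. It is a \textbf{step representation} if $x\mapsto v(x)$ is Borel with finitely many values, and $a\mapsto v(a,\cdot)$ has finitely many values as well.
\end{definition}

Here and below, Borel refers to the strong operator topology. By causality, a local representation extends to a unitary representation of $\rR$. No covariance is required.

Let $\fM$ be one of the following three classes: all positive energy nets, all vacuum nets, or the single net $\cF$. We define a $\rC^*$-seminorm on $\bC\rR$ by
\[
\|B\|_\fM:=\sup\{\|v(B)\|\ |\ v\mbox{ a strict local representation in a net of }\fM\}\ .
\]
Although $\rR$ is uncountable, countably many step representations suffice to reach this seminorm.

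\begin{lemma}\label{count}
There are nets $\cM_n\in\fM$ on separable Hilbert spaces and step representations $v_n$ in $\cM_n$, $n\geq1$, with the following property. If $B$ is a polynomial in $[x_1],\ldots,[x_k]$ with coefficients in $\bQ[i]$, and $\alpha<\|B\|_\fM$ is rational, then some $v_n$ is constant near each $x_i$ and satisfies $\|v_n(B)\|>\alpha$.
\end{lemma}
\begin{proof}
Fix $k$, a non-commutative polynomial $P$ in $k$ variables over $\bQ[i]$, and $\alpha\in\bQ$. Let $\Xi\subseteq X^k$ be the set of tuples for which $B=P([x_1],\ldots,[x_k])$ satisfies $\|B\|_\fM>\alpha$. Given such a tuple, choose a strict $v$ in a net $\cM\in\fM$ with $\|v(B)\|>\alpha$. Apply Lemma \ref{step} to $Z=\{x_i,\ov{x_i}\}$, taking for $C_x$ the closure of a set $C\Subset S_x$ with $v(x)\in\cM(C)$. Then $v':=v\circ\theta$ is a step representation. It is constant on each $O_{x_i}$, and $\|P(v'(y_1),\ldots,v'(y_k))\|>\alpha$ on $O_{x_1}\times\cdots\times O_{x_k}$.

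The Hilbert space can be made separable. There is nothing to do for $\cF$. In the other cases choose a unit vector $\xi$ with $\|v'(B)\xi\|>\alpha$; for vacuum nets take $\xi=T\Omega$ with $T$ local. Let $\cN$ be the von Neumann algebra generated by the Poincar\'e transforms of the finitely many values of $v'$, and of $T$ in the vacuum case. Let $\cH'$ be the closed span of $\cN\Omega$ in the vacuum case, and of $\cN U_\sP\xi$ otherwise. It is invariant under $\cN$ and $U$, and it is separable because $U$ is strongly continuous. The restrictions of the algebras $\cM(C)\cap\cN$ to $\cH'$ form a net in $\fM$, and the restriction of $v'$ keeps the above properties.

Since $X^k$ is second countable, countably many of the sets $O_{x_1}\times\cdots\times O_{x_k}$ cover $\Xi$. As there are countably many triples $(k,P,\alpha)$, the proof is complete.
\end{proof}

\subsection{From the free field to the regular representation}

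We show that the seminorm $\|\cdot\|_\cF$ of the free field dominates the reduced norm of $\rR$. The next lemma is where $m>0$ is essential.

\begin{lemma}\label{rank}
Let $S,S'$ be open sets which are not causally disjoint. Given finitely many test functions, there are $f\in\cD(S)$ and $f'\in\cD(S')$ which are $\sigma$-orthogonal to all of them and satisfy $\sigma(f,f')=1$.
\end{lemma}
\begin{proof}
Otherwise $\sigma$ vanishes on a product of subspaces of finite codimension, so it has finite rank on $\cD(S)\times\cD(S')$. Being open, $S$ and $S'$ contain timelike separated points. Near them the kernel $\Delta(z-z')$ is smooth and of finite rank. Restrict it to the line through the two points. By \textbf{F1}, the small translates of $E$ span a finite dimensional space of functions on some interval. So $P(d/d\tau)E=0$ on that interval for a polynomial $P\neq0$, hence on $\bR$ by analyticity. Then $P(i\omega)\sqrt{m^2-\omega^2}=0$ on $[-m,m]$, a contradiction.
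\end{proof}

\begin{proposition}\label{regular}
The regular representation $\lambda_\rR$ of $\rR$ satisfies $\|\lambda_\rR(B)\|\leq\|B\|_\cF$ for all $B\in\bC\rR$.
\end{proposition}
\begin{proof}
Let $Z\subseteq X$ be finite and stable under $x\mapsto\ov x$, and let $\rR_Z$ be the subgroup it generates. Mapping the other generators to $1$ retracts $\rR$ onto $\rR_Z$. So $\rR_Z$ is the graph product of its cyclic vertex groups, and any local representation given on $Z$ extends by $1$ to $X$. It is enough to treat $B\in\bC\rR_Z$.

Let $G$ be the Coxeter group generated by involutions $\epsilon_x$, $x\in Z$, where $\epsilon_x$ and $\epsilon_y$ commute if $S_x\perp S_y$, with no other relation. It is the graph product, over the same graph as $\rR_Z$, of the groups $\langle\epsilon_x,\epsilon_{\ov x}\rangle$. These are infinite dihedral if $x\neq\ov x$. By the normal form theorem, $\rR_Z$ embeds in $G$ by $[x]\mapsto\epsilon_x\epsilon_{\ov x}$ if $x\neq\ov x$, and $[x]\mapsto\epsilon_x$ if $x=\ov x$.

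Set $\beta_{xx}:=1$, $\beta_{xy}:=0$ if $S_x\perp S_y$, and $\beta_{xy}:=-1$ otherwise. By Tits' theorem \cite[Sections 5.3, 5.4]{Hum}, the formula
\begin{equation}\label{tits}
\epsilon_x(f_y)=f_y-2\beta_{xy}f_x
\end{equation}
defines a faithful action of $G$ on a real vector space with basis $\{f_x\}_{x\in Z}$. We realize this space by test functions. For each ordered pair $(x,y)$ with $\beta_{xy}\neq0$ choose, by Lemma \ref{rank}, functions $f_{xy}\in\cD(S_x)$ and $f'_{xy}\in\cD(S_y)$ with $\sigma(f_{xy},f'_{xy})=1$, functions belonging to different pairs being $\sigma$-orthogonal. Summing over these pairs, put
\[
f_x:=\sum_y\beta_{xy}f_{xy}\in\cD(S_x)\ ,\qquad f'_y:=\sum_xf'_{xy}\in\cD(S_y)\ .
\]
Then $\sigma(f_x,f_y)=0$, $\sigma(f_x,f'_y)=\beta_{xy}$ and $\sigma(f_x,f'_{yy})=\delta_{xy}$. By the last relation, distinct linear combinations of the $f_x$ have distinct Weyl operators.

Let $\Pi_x$ be the parity operator of the canonical pair $\phi(f_x),\phi(f'_x)$. It is a self-adjoint unitary in the type I factor generated by this pair, and it changes the sign of both operators. It belongs to $\cF(C)$ for some $C\Subset S_x$, so $\epsilon_x\mapsto\Pi_x$ defines a representation $\Pi$ of $G$. The function $f_y-\beta_{xy}f_x$ is $\sigma$-orthogonal to $f_x$ and $f'_x$. Hence $\Pi_xW(f)\Pi_x=W(\epsilon_x(f))$ for $f$ in the span of the $f_y$, with $\epsilon_x$ acting as in (\ref{tits}). Thus $\Pi(\gamma)$ is not a scalar unless $\gamma=1$. The restriction $v$ of $\Pi$ to $\rR_Z$ is a strict local representation with the same property.

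Let $\omega$ be a faithful normal state of the type I factor associated with all the $f_{xy},f'_{xy}$. Then $|\omega(v(\gamma))|<1$ for $\gamma\neq1$, since $v(\gamma)$ is a non-scalar unitary. By Lemma \ref{rank} we can choose $n$ mutually $\sigma$-orthogonal copies of the whole family of test functions. By \textbf{F2}, the product of the corresponding $n$ representations is a strict local representation, and the factor containing it has a state with value $\omega(v(\gamma))^n$ on $\gamma$. These states of $\bC\rR_Z$ are bounded by $\|\cdot\|_\cF$, and they converge pointwise to the canonical trace. So the trace, and with it its GNS representation, is bounded by $\|\cdot\|_\cF$. This is the regular representation of $\rR_Z$, of which $\lambda_\rR|_{\rR_Z}$ is a multiple.
\end{proof}

\subsection{Local reference frames}

We now make local representations covariant. Take nine independent free fields $\phi_j$, $j=0,\pm1,\ldots,\pm4$, of mass $m$, generating the net $\cF^{\otimes9}$. For $r>0$ fix a non-zero, non-negative $f_{r,0}\in\cD(o_r)$ depending only on $|z^0|$ and $|\mathbf z|$, and set $f_{r,i}:=-\partial f_{r,0}/\partial z^i$ for $i=1,2,3$. These four functions are even in time, so $\sigma$ vanishes on them by \textbf{F1}. Hence, for $s\in\sP$,
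\[
Q_{r,s}:=\big(\phi_j(f_{r,\mu}\circ s^{-1})\big)_{j,\mu}
\]
is a family of $36$ strongly commuting self-adjoint operators affiliated with $\cF^{\otimes9}(so_r)$. Let $h\in SO(3)$ act on $\eta=(\eta_{j\mu})\in\bR^{36}$ from the right, by $(\eta h)_{j0}=\eta_{j0}$ and $(\eta h)_{ji}=\sum_{l=1}^3\eta_{jl}h_{li}$. Then
\begin{equation}\label{Qcov}
Q_{r,sh}=Q_{r,s}\,h\ ,\qquad \mathrm{Ad}\,(U^m_{s'})^{\otimes9}(Q_{r,s})=Q_{r,s's}\ .
\end{equation}
From these observables one can read a Poincar\'e transformation and an integer.

\begin{lemma}\label{frame}
There are an open set $Y\subseteq\bR^{36}$, invariant under $SO(3)$ and under positive scalars, and continuous maps $\chi:Y\to\sP$ and $\nu:Y\to\bN_0$, with the following properties.
\begin{itemize}
\item[(i)] $\chi(t\eta h)=\chi(\eta)h$ and $\nu(t\eta h)=\nu(\eta)$, for $t>0$ and $h\in SO(3)$.
\item[(ii)] The joint spectral measure of $Q_{r,s}$ is equivalent to the Lebesgue measure. The complement of $Y$ is not null. A Borel subset of $\sP\times\bN_0$ is null for the product of the Haar and the counting measure if, and only if, its preimage under $(\chi,\nu)$ is null.
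\item[(iii)] Given $n\in\bN_0$ and a bounded open set $O$, there are unitaries $W_t$, $t>0$, such that whenever $so_r\subseteq O$,
\[
W_t^*Q_{r,s}W_t=Q_{r,s}+t\,\eta^{r,s}\ ,\qquad\mbox{with }\ \eta^{r,s}\in Y\ ,\ \ \chi(\eta^{r,s})=s\ ,\ \ \nu(\eta^{r,s})=n\ .
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $k^2=-m^2$, then $e^{k\cdot z}$ is a real solution of the Klein--Gordon equation. For $s(z)=c+\Lambda z$, its integrals against the four functions $f_{r,\mu}\circ s^{-1}$ are
\begin{equation}\label{read}
e^{k\cdot c}\,I(k)\ \big(1,\ k\cdot\Lambda e_1,\ k\cdot\Lambda e_2,\ k\cdot\Lambda e_3\big)\ ,\qquad I(k):=\int e^{k\cdot\Lambda z}f_{r,0}(z)\,dz=I(-k)>0\ .
\end{equation}
As $k$ varies, these vectors span $\bR^4$. By \textbf{F3}, every translation of $Q_{r,s}$ is unitarily implemented. So its spectral measure is quasi-invariant under all translations, hence equivalent to the Lebesgue measure.

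Fix a basis $k_1,\ldots,k_4$ of $\bR^4$ with $k_j^2=-m^2$, and put $k_{-j}:=-k_j$. On the set where $\eta_{j0}>0$ for all $j\neq0$, define a vector $c\in\bR^4$, a linear map $M:\bR^3\to\bR^4$ and a number $\zeta$ by
\[
k_j\cdot c=\frac12\log\frac{\eta_{j0}}{\eta_{-j,0}}\ ,\qquad k_j\cdot Me_i=\frac{\eta_{ji}}{\eta_{j0}}\qquad(j=1,\ldots,4)\ ,\qquad\zeta=\frac{\eta_{00}}{\eta_{10}}\ .
\]
Together with the $\eta_{j0}$ for $j>0$, and the $\eta_{ji}$ for $j\leq0$, $i\geq1$, they give a diffeomorphism of this set onto $\bR^4\times\bR^{12}\times\bR\times(0,\infty)^4\times\bR^{15}$.

Regard $\bR^3$ as the span of $e_1,e_2,e_3$. For $\Lambda$ a proper orthochronous Lorentz transformation and $H$ a positive definite $3\times3$ matrix, consider $M=\Lambda H$. This is a diffeomorphism onto the open set of those $M$ for which the matrix $(-Me_i\cdot Me_l)$ is positive definite and $(e,Me_1,Me_2,Me_3)$ is positively oriented, $e$ being the future unit normal to the range of $M$. In fact $H$ is the square root of that matrix, and $\Lambda$ has columns $e$ and $MH^{-1}e_i$.

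Let $Y$ be the set where $M$ has this form and $|\zeta-n|<1/2$ for some $n\in\bN_0$. Set $\chi:=(c,\Lambda)$ and $\nu:=n$. Then $Y$ is diffeomorphic to a product $\sP\times\bN_0\times Y'$, with $(\chi,\nu)$ as the projection. This proves $(ii)$. The substitution $\eta\mapsto t\eta h$ fixes $c$ and $\zeta$, and replaces $M$ by $Mh=(\Lambda h)(h^{-1}Hh)$. This proves $(i)$.

For $(iii)$, use \textbf{F3} to shift $\phi_j$ on $O$ by $te^{k_j\cdot z}$ for $j\neq0$, and $\phi_0$ by $tne^{k_1\cdot z}$. By (\ref{read}), the resulting shift of $Q_{r,s}$ has $\chi=s$, $H=1$ and $\zeta=n$.
\end{proof}

Let $\cH$ be separable and $G:\bR^{36}\to\cB(\cH)$ bounded and Borel. The spectral decomposition of $Q=Q_{r,s}$ defines a decomposable operator $G(Q)$ on $\cH\otimes\cH_m^{\otimes9}$. The map $G\mapsto G(Q)$ is a faithful normal representation of $L^\infty(\bR^{36};\cB(\cH))$. It turns bounded, pointwise strongly convergent sequences into strongly convergent ones. If $G$ takes values in a von Neumann algebra $\cN$, then $G(Q)\in\cN\,\ov\otimes\,\cF^{\otimes9}(so_r)$.

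\begin{proposition}\label{covar}
Let $(\cM,U)$ be a positive energy net on a separable Hilbert space, and let $v_0,v_1,\ldots$ be Borel local representations in $\cM$. There is a local representation $w$ in $\cM\otimes\cF^{\otimes9}$ with the following properties.
\begin{itemize}
\item[(i)] $\widetilde U_s\,w(x)\,\widetilde U_s^*=w(sx)$, where $\widetilde U:=U\otimes(U^m)^{\otimes9}$.
\item[(ii)] If $v_n$ is constant near each of $x_1,\ldots,x_k$, then $\|v_n(B)\|\leq\|w(B)\|$ for every polynomial $B$ in $[x_1],\ldots,[x_k]$.
\item[(iii)] For $a\in K$, the representation $w_a:=w(a,\cdot)$ of $\rF$ is quasi-equivalent to
\begin{equation}\label{qe}
1\ \oplus\ \bigoplus_{n\geq0}\int_\sP^\oplus v_n(g^{-1}a,g^{-1}\,\cdot\,)\,dg\ .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Given $x=(a,b)$, write $a=so_r$. Set $G_{x,s}:=1$ outside $Y$, and
\[
G_{x,s}(\eta):=U_g\,v_{\nu(\eta)}(g^{-1}x)\,U_g^*\ ,\qquad g=g(\eta):=s\,\chi(\eta)^{-1}\ ,\qquad\eta\in Y\ .
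\]
We define
\begin{equation}\label{defw}
w(x):=G_{x,s}(Q_{r,s})\ .
\end{equation}
By Lemma \ref{frame}$(i)$, $G_{x,sh}(\eta h)=G_{x,s}(\eta)$ for $h\in SO(3)$. So by (\ref{Qcov}) the unitary $w(x)$ does not depend on the choice of $s$. Clearly $w(\ov x)=w(x)^*$. The function $G_{x,s}$ takes values in $\cM(S_x)$, and $Q_{r,s}$ is localized in $a\subseteq S_x$. Hence $w$ is a local representation.

$(i)$ This follows from (\ref{Qcov}) and the identity $U_{s'}G_{x,s}(\eta)U_{s'}^*=G_{s'x,s's}(\eta)$.

$(ii)$ Apply Lemma \ref{frame}$(iii)$ to $n$ and to a set $O$ containing the vertices of all the $x_i$. Let $x$ be one of the $x_i$, with vertex $so_r$. As $G_{x,s}$ is invariant under positive scalars,
\[
(1\otimes W_t)^*\,w(x)\,(1\otimes W_t)=G_{x,s}(\eta^{r,s}+t^{-1}Q_{r,s})\ .
\]
We have $g(\eta^{r,s})=1$, and $G_{x,s}(\eta)=U_{g(\eta)}v_n(x)U_{g(\eta)}^*$ for $\eta$ near $\eta^{r,s}$. So the right-hand side tends strongly to $v_n(x)\otimes1$ as $t\to\infty$. The same $W_t$ serves for all the $x_i$. Hence $v_n(B)\otimes1$ is a strong limit of unitary conjugates of $w(B)$.

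$(iii)$ Conjugate $w_a$ by $G(Q_{r,s})$, where $G(\eta)=U_{g(\eta)}$ on $Y$ and $G=1$ elsewhere. This unitary does not depend on $b$, and it removes the factors $U_g$ from (\ref{defw}). The complement of $Y$ contributes the trivial representation. By Lemma \ref{frame}$(ii)$, composition with $\eta\mapsto(g(\eta),\nu(\eta))$ is a normal embedding of $L^\infty(\sP\times\bN_0;\cB(\cH))$ into $L^\infty(Y;\cB(\cH))$. This gives the other summands.
\end{proof}

\subsection{From connection systems to connections}

In the language of \cite{CRV}, the family $\{w_a\}$ is a causal and covariant connection system. To merge it into one connection we make all its members equivalent. This is the purpose of the label $n=0$: since $a\subseteq S_{(a,b)}$ for every $b$, any separable representation of $\rF$ can be placed in the algebra of $a$.

\begin{proposition}\label{conn}
Let $(\cM,U)$ be a positive energy net on a separable Hilbert space $\cH$, such that each $\cM(C)$ contains a type $\mathrm I_\infty$ factor with the same unit. Let $v_1,v_2,\ldots$ be step representations in $\cM$. Then $v_0$ in Proposition \ref{covar} can be chosen so that $(w\circ\kappa)\otimes1$ is the holonomy of a causal and continuously covariant connection $(u,\Gamma)$ on $\cH\otimes\cH_m^{\otimes10}$, with $\Gamma=U\otimes(U^m)^{\otimes10}$.
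\end{proposition}
\begin{proof}
Only countably many representations of $\rF$ have the form $v_n(a,\cdot)$ with $n\geq1$, $a\in K$. Let $\rho_0$ be the direct sum of these and of the trivial representation. It acts on a separable space $\cH_0$, and $b\mapsto\rho_0(b)$ is Borel. On $\cH_\rho:=L^2(\sP;\cH_0)$ define
\[
(\rho(b)\xi)(g):=\rho_0(g^{-1}b)\,\xi(g)\ ,\qquad(V_s\xi)(g):=\xi(s^{-1}g)\ ,
\]
so that $V_s\rho(b)V_s^*=\rho(sb)$. Take double cones $d_1,d_2,\ldots$ forming a base of $\bR^4$, and unital normal embeddings $\iota_l:\cB(\cH_0)\to\cM(d_l)$. Let $l(a)$ be the first index with $d_l\Subset a$; this is a Borel function of $a$. Then
\[
v_0(a,b):=\iota_{l(a)}(\rho_0(b))
\]
is a Borel local representation.

We claim that every $w_a$ is quasi-equivalent to $\rho$. Split $\sP$ according to the value of $l(g^{-1}a)$. On each piece, the summand $n=0$ of (\ref{qe}) is quasi-equivalent to the corresponding part of $\rho$. So that summand is quasi-equivalent to $\rho$. For $n\geq1$, split $\sP$ according to the value of $v_n(g^{-1}a,\cdot)$. The finitely many pieces are Borel, since finitely many $b$ distinguish these values, and each piece gives a subrepresentation of $\rho$. The trivial representation is also contained in $\rho$. This proves the claim.

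Countably infinite multiples of quasi-equivalent representations on separable spaces are unitarily equivalent \cite[Section 5.3]{Dix}. So, writing $\widetilde\cH:=\cH\otimes\cH_m^{\otimes9}$, for each $r>0$ there is a unitary $J_r:\cH_\rho\otimes\ell^2\to\widetilde\cH\otimes\ell^2$ intertwining $\rho\otimes1$ and $w_{o_r}\otimes1$. By covariance, the unitaries
\[
J_r(h):=(\widetilde U_h\otimes1)\,J_r\,(V_h^*\otimes1)\ ,\qquad h\in SO(3)\ ,
\]
intertwine the same representations.

Every irreducible representation of $SO(3)$ occurs infinitely often in the one-particle subspace of $\cH_m$. So we may identify $\cH_m$ with $L^2(SO(3);\ell^2)$, rotations acting by left translation. Then $T_r:=\int^\oplus_{SO(3)}J_r(h)\,dh$ is a unitary from $\cH_\rho\otimes\cH_m$ to $\widetilde\cH\otimes\cH_m$ which intertwines $\rho\otimes1$ and $w_{o_r}\otimes1$. Put $\Gamma:=\widetilde U\otimes U^m$ and $V':=V\otimes U^m$. The identity $J_r(h)(V_k\otimes1)=(\widetilde U_k\otimes1)J_r(k^{-1}h)$ gives $T_rV'_k=\Gamma_kT_r$ for $k\in SO(3)$. Hence
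\[
T_a:=\Gamma_s\,T_r\,V_s'^{\,*}\ ,\qquad a=so_r\ ,
\]
does not depend on the choice of $s$. It satisfies
\[
T_{sa}=\Gamma_sT_aV_s'^{\,*}\ \mbox{ for all }s\in\sP\ ,\qquad T_a(\rho(b)\otimes1)T_a^*=w_a(b)\otimes1\ .
\]
Finally, define
\begin{equation}
u(b):=T_{\partial_0b}\,(\rho(b)\otimes1)\,T_{\partial_1b}^*\ ,\qquad b\in\rT_1\ .
\end{equation}
Then $u(\ov b)=u(b)^*$ and $\Gamma_su(b)\Gamma_s^*=u(sb)$. For a loop $p$ over $a$ the inner factors cancel, so that
\[
u(p)=T_a(\rho(p)\otimes1)T_a^*=w_a(p)\otimes1=w(\kappa(p))\otimes1\ .
\]
In particular $u$ is causal.
\end{proof}

\subsection{Existence of optimal representations}

Suppose that a connection $(u,\Gamma)$ satisfies the spectrum condition and has a unique vacuum, i.e.\ the translation invariant vectors are the multiples of one $\Gamma$-invariant unit vector $\Omega$. The restriction of its holonomy $\pi$ to the closure of $\pi(\cA(K))\Omega$ is then a vacuum representation, irreducible by Lemma \ref{RS}. We denote it by $\pi_\Omega$.

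\begin{theorem}\label{thmB}
There are causal and continuously covariant connections of $K$, acting on separable Hilbert spaces and satisfying the spectrum condition, whose holonomies $\pi$ have, respectively, the following properties.
\begin{itemize}
\item[(i)] $\ker\pi=\cJ_+$. So $\pi$ weakly contains \textbf{every positive energy representation} of the net of causal loops.
\item[(ii)] The vacuum is unique and $\ker\pi=\ker\pi_\Omega=\cJ_0$. So the irreducible vacuum representation $\pi_\Omega$ weakly contains \textbf{every vacuum representation}.
\item[(iii)] For any given $m>0$, the connection acts on the Fock space of eleven free scalar fields of mass $m$, with $\Gamma=(U^m)^{\otimes11}$ and $\pi(\cA_o)\subseteq\cF^{\otimes11}(o)$ for $o\in K$. Moreover $\ker\pi=\ker\pi_\Omega$, and $\pi_\Omega$ weakly contains the \textbf{regular representation} $\lambda$ of $\hL/N$.
\end{itemize}
\end{theorem}
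\begin{proof}
Apply Lemma \ref{count} to the class $\fM$ of positive energy nets in case $(i)$, of vacuum nets in case $(ii)$, and to $\cF$ in case $(iii)$. Set, respectively,
\[
\cM:=\cF\otimes\bigoplus_{n\geq1}\cM_n\ ,\qquad\cM:=\cF\otimes\bigotimes_{n\geq1}\cM_n\ ,\qquad\cM:=\cF\ .
\]
We regard each $v_n$ as a step representation in $\cM$, acting as the identity on the other summands or factors. This does not decrease $\|v_n(B)\|$. By \textbf{F2}, Proposition \ref{conn} applies. It yields a connection on a separable space, satisfying the spectrum condition, with holonomy $\pi=(w\circ\kappa)\otimes1$. Lemma \ref{count} and Proposition \ref{covar}$(ii)$ give $\|B\|_\fM\leq\|w(B)\|$ when $B$ has coefficients in $\bQ[i]$. Both seminorms are dominated by the $\ell^1$-norm, so this holds on all of $\bC\rR$. Therefore
\begin{equation}\label{lower}
\|\kappa(A)\|_\fM\leq\|\pi(A)\|\ ,\qquad A\in\bC\hL\ .
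\end{equation}

Let $\pi'$ be a positive energy representation in case $(i)$, and a vacuum representation in case $(ii)$. By Proposition \ref{lasso}$(i)$, $\pi'^{\,t}\mu_t$ is a strict local representation in the net (\ref{Mpi}) of $\pi'^{\,t}$, which belongs to $\fM$. By (\ref{upper}) and (\ref{lower}),
\[
\|\pi'(A)\|\leq\sup_t\|\pi'^{\,t}\mu_t\kappa(A)\|\leq\|\kappa(A)\|_\fM\leq\|\pi(A)\|\ .
\]
So $\pi$ weakly contains $\pi'$. Since $\pi$ has positive energy, this proves $(i)$. In case $(iii)$, $\pi$ weakly contains $\lambda_\rR\circ\kappa$ by (\ref{lower}) and Proposition \ref{regular}, and $\lambda_\rR\circ\kappa$ is a multiple of $\lambda$.

In cases $(ii)$ and $(iii)$, $\cM\otimes\cF^{\otimes10}$ is a vacuum net, and its algebra over $o\in K$ contains $\pi(\cA_o)$. By Lemma \ref{RS}, the map $\pi(A)\mapsto\pi_\Omega(A)$ is injective, hence isometric, on each $\pi(\cA_o)$. By density, $\ker\pi=\ker\pi_\Omega$. This completes $(iii)$. In case $(ii)$ we get $\cJ_0\subseteq\ker\pi_\Omega=\ker\pi\subseteq\cJ_0$.
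\end{proof}

\begin{corollary}\label{cor}
We have $\cJ_0\subseteq\ker\lambda$. Let $\pi$ be any of the holonomies in Theorem \ref{thmB}, or one of the two vacuum representations $\pi_\Omega$. For $A\in\ell^1(\hL)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\pi(A)=0$;
\item[(ii)] the coefficients of $A$ sum to zero on every coset of $N$;
\item[(iii)] $A$ vanishes in every continuously covariant representation.
\end{itemize}
In particular, $\pi(\gamma)=1$ if, and only if, $\gamma\in N$, and $\pi$ is injective on each group $\rL_a$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{thmB}$(iii)$. Hence $\cJ_c\subseteq\ker\pi\subseteq\ker\lambda$ in all cases. So $(iii)$ implies $(i)$, and $(i)$ implies $(ii)$ because $\lambda$ is faithful on $\ell^1(\hL/N)$. Finally, $(ii)$ implies $(iii)$ by Theorem \ref{thmA}. The last assertion follows from (\ref{eps}).
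\end{proof}

\begin{remark}\label{sharp}
The algebra generated by the representation in Theorem \ref{thmB}$(iii)$ lies strictly between the full and the reduced $\rC^*$-algebra of $\hL/N$, for general reasons.\smallskip

\noindent 1. \emph{No continuously covariant representation $\pi$ is weakly contained in $\lambda$.} Take $a,b,p$ as in Proposition \ref{Nnontriv}, and let $a^j,b^j,p^j$ be their translates by $jte_0$, $j=0,1,2$. For small $t>0$ the $a^j$ are distinct and overlap. So there is a morphism from $\rR$ to the free group $\bF_3$ which maps the $[a^j,b^j]$ to free generators, their opposites to the inverses, and all other generators to $1$. Thus the $\kappa(p^j)$ are free, and $\|\lambda(p^0+p^1+p^2)\|=2\sqrt2$, since a sum of $n$ free generators has reduced norm $2\sqrt{n-1}$ \cite{AO}. On the other hand $\|\pi(p^0+p^1+p^2)\|\to3$ as $t\to0$, by strong continuity. With Theorem \ref{thmB}$(ii)$ this gives $\cJ_0\neq\ker\lambda$, and completes the proof of (\ref{chain}).\smallskip

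\noindent 2. \emph{If $\pi(\cA_o)\subseteq\cN\subseteq\pi(\cA_{o'})'$ for some $o\perp o'$ and a type I factor $\cN$, then $\ker\pi\neq\cJ_c$.} Take distinct double cones $a,c\Subset o$, and distinct $b_0,b_1,\ldots\in\rT_1$ from $a$ to $c$ with $|b_k|\subseteq o$. The loops $\ov{b_0}\,b_k$, $k\geq1$, generate a free group $\bF_\infty\subseteq\rL_a$. Do the same in $o'$. By (\ref{eps}), the product $\bF_\infty\times\bF_\infty$ embeds in $\hL/N$. So $\cA(K)/\cJ_c$ contains $\rC^*\bF_\infty\otimes_{\max}\rC^*\bF_\infty$, while $\pi$ is continuous there for the minimal tensor norm. Equality of the two norms is equivalent to Connes' embedding conjecture \cite{Kir}, which is false \cite{JNVWY}. Such a factor $\cN$ exists for finitely many massive free fields, by the split property \cite{Buc}.
\end{remark}

\section{Concluding remarks}

We have found all the relations among causal loops in the Minkowski spacetime which are forced by continuous covariance: they form the kernel $N$ of the morphism (\ref{kappa}). Positivity of the energy, uniqueness of the vacuum and the existence of an underlying connection force no other relation in $\ell^1(\hL)$. It is therefore natural to define the net through $\hL/N$ rather than $\hL$. The continuously covariant representations are unchanged, and they now separate the $\rC^*$-algebra.

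It was suggested in \cite{CRV} that some representations of the net may not come from connections. Theorem \ref{thmB}$(i)$ shows that every positive energy representation is at least weakly contained in one that does, and that the same connection serves for all of them.

Two matters are not settled here. We have realized $\cJ_+$ and $\cJ_0$ as kernels of single representations and computed their intersections with $\ell^1(\hL)$, but we give no generators for these closed ideals, and we do not decide whether the inclusions $\cJ_c\subseteq\cJ_+\subseteq\cJ_0$ are strict. Moreover, our proofs use convexity and dilations, so they do not cover the nets of causal loops over $S^1$ or over curved spacetimes.

\end{document}
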